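\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\fG}{\mathfrak G}\newcommand{\fR}{\mathfrak R}\newcommand{\fT}{\mathfrak T}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\IB}{\mathsf{IB}}\newcommand{\wc}{\circlearrowright}
\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}\newcommand{\wh}{\widehat}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-A}{Theorem A}
\newtheorem*{theorem-B}{Theorem B}
\newtheorem*{theorem-C}{Theorem C}
\newtheorem*{corollary-D}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
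\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title[Directed ribbon graphs and strata]{Wheeled PROPs, directed ribbon graphs and strata of abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markl, Merkulov and Shadrin computed the cohomology of the complex of directed ribbon graphs with operadic wheels. We show that graphs with arbitrary wheels carry the topology of the strata of holomorphic abelian differentials. The graphs which are strongly connected together with their duals compute the cohomology of all strata, relative to the surfaces with a horizontal cylinder. The proof gives an analogue for every stratum of the arc complex description of Teichm\"uller space, and a finite ribbon graph complex for its homology. We deduce that closed expressions in the wheeled PROP of infinitesimal bialgebras span the middle cohomology of projectivized strata. In genus one the graph cohomology is given by modular forms.
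\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complex of ribbon graphs computes the homology of the moduli spaces of curves \cite{Ha,Ko}. Its directed version without wheels, that is, without closed directed paths, is much simpler. Markl and Voronov \cite{MV} showed that it is the minimal resolution $\IB_\infty$ of the PROP $\IB$ of infinitesimal bialgebras. These have an associative product and a coassociative coproduct related by
\begin{equation}\label{ib}
\Delta(ab)=a\,\Delta(b)+\Delta(a)\,b .
\end{equation}
Markl, Merkulov and Shadrin \cite{MMS} introduced wheeled PROPs and proposed directed ribbon graphs with wheels as a closer relative of Kontsevich's complex. They computed the cohomology when all wheels are \emph{operadic}, meaning that the vertices of any one wheel all have a single output or all have a single input. Under this assumption different wheels never meet.

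The homology of wheeled operads has since been studied further \cite{Br,Do}, and so have deformation complexes of wheeled PROPs \cite{AM}. Directed ribbon graphs with sources and sinks lead back to the moduli spaces of curves \cite{Me1,Me2}. To our knowledge, no geometric meaning was known for the part of the wheeled completion $(\IB_\infty)^\wc$ in which wheels interlock. We show that it describes the strata of abelian differentials.

A \emph{directed ribbon graph} is a finite connected directed graph without legs whose vertices are planar corollas. Each corolla has a nonempty row of inputs below, a nonempty row of outputs above, and valence at least three. These graphs, oriented by an ordering of the vertices up to sign, span a complex $\fG$ over $\Q$. The degree is the number of vertices and the differential splits vertices. This is the connected legless part of the complex of \cite[\S6.2]{MMS}, with no restriction on wheels.

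A \emph{cusp} of $G$ is a corner between two inputs or between two outputs. We say that $G$ has \emph{type} $\kappa=(k_1,\dots,k_n)$ if its boundary cycles have $2k_1,\dots,2k_n$ cusps. The dual graph $G^*$ has the boundary cycles as vertices, and one edge crossing each edge of $G$ from left to right. Call $G$ \emph{recurrent} if it is strongly connected, and \emph{taut} if $G^*$ is strongly connected. We obtain complexes
\[
\fG_\kappa\twoheadrightarrow\fR_\kappa\supset\fT_\kappa ,
\]
spanned by all graphs of type $\kappa$, by the recurrent ones, and by those which are recurrent and taut. The recurrent graphs are the indecomposable ones when $(\IB_\infty)^\wc$ is regarded as an ordinary PROP. For $n=1$ every graph is taut.

The type of a taut graph satisfies
\[
k_i\ge1,\qquad d:=k_1+\dots+k_n=2g-2+n,
\]
where $g\geq 1$ is the genus of its surface. We fix such a $\kappa$. Let $\cH_\kappa$ be the stratum of tuples $(C,p_1,\dots,p_n,\omega)$, where $C$ is a smooth compact curve of genus $g$, the $p_i$ are distinct, and $\omega$ is a holomorphic $1$-form with divisor $\sum(k_i-1)p_i$. It is an orbifold of complex dimension $d+1$, and every holomorphic stratum occurs in this way. Let $B_\kappa\subset\cH_\kappa$ consist of the surfaces such that $C\setminus\{p_i\}$ contains an open horizontal cylinder of height $1$. The superscript $\sgn$ denotes the sign-isotypic part for the permutations of points $p_i$ with equal $k_i$.

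\begin{theorem-A}
For every $\kappa$ and $m$ there is an isomorphism
\[
H^m(\fT_\kappa)\cong H^{m-d+1}(\cH_\kappa,B_\kappa;\Q)^{\sgn}.
\]
These groups vanish unless $d\le m\le 2d$.
\end{theorem-A}

We prove a stronger statement over $\Z$ for graphs with labeled boundaries, in which no isotypic part is taken (Theorem~\ref{integral}). It concerns the finite cover $\wh\cH_\kappa$ of $\cH_\kappa$ on which an upward vertical direction is chosen at each $p_i$.

The geometric input is the following description of the stratum itself. Let $\Sigma$ be a compact oriented surface of genus $g$ with $n$ boundary circles. Divide the $i$th circle into $2k_i$ \emph{sides}, colored alternately black and white. Let $\Gamma$ be the mapping class group of $\Sigma$ relative to the boundary, and $\cT_\kappa\to\wh\cH_\kappa$ the $\Gamma$-cover formed by marked surfaces. Let $\cA_\one$ be the polyhedral complex of systems of disjoint, positively weighted arcs in $\Sigma$ such that
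\begin{itemize}
\item[(i)] every arc runs from a black side to a white side,
\item[(ii)] the total weight on every side is $1$, and
\item[(iii)] the arcs lie in an open half-space of $H_1(\Sigma,\partial\Sigma;\R)$.
\end{itemize}

\begin{theorem-B}
The spaces $\cT_\kappa$ and $\cA_\one$ are connected by $\Gamma$-equivariant weak homotopy equivalences. Under them the preimage of $B_\kappa$ corresponds to the arc systems which do not fill $\Sigma$.

Consequently, $\wh\cH_\kappa$ is homotopy equivalent to an explicit finite CW complex. Its cells are indexed by ribbon graphs with two kinds of edges, and each cell is the product of a perfect matching polytope with associahedra.
\end{theorem-B}

Next we pass to the larger complexes. The trivalent graphs of type $\kappa$ have $2d$ vertices. Hence $H^{2d}(\fG_\kappa)$ is the part $\IB^\wc_\kappa$ of $\IB^\wc(0,0)$ spanned by connected expressions of type $\kappa$.

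\begin{theorem-C}
The natural map $H^j(\cH_\kappa,B_\kappa;\Q)^\sgn\to H^j(\cH_\kappa;\Q)^\sgn$ factors through $H^{j+d-1}(\fR_\kappa)$. In top degree this gives a surjection
\[
\IB^\wc_\kappa\twoheadrightarrow H^{d}(\mathbb P\cH_\kappa;\Q)^\sgn ,
\]
where $\mathbb P\cH_\kappa=\cH_\kappa/\mathbb C^*$ has complex dimension $d$. Expressions with labeled boundary cycles surject onto the whole of $H^d(\mathbb P\cH_\kappa;\Q)$.
\end{theorem-C}

In genus one the answer is explicit. Let $S_k$ be the space of cusp forms of weight $k$ for $SL_2(\Z)$.

\begin{corollary-D}
Let $\kappa=(1,\dots,1)$ have $n\ge2$ entries. Then
\[
\dim H^m(\fT_\kappa)=
\begin{cases}1+2\dim S_{n+1}&\text{for } m=2n-1,\ 2n,\\ 0&\text{otherwise.}\end{cases}
\]
Moreover, $\IB^\wc_\kappa\otimes\mathbb C$ surjects onto $S_{n+1}\oplus\overline{S_{n+1}}$.
\end{corollary-D}

For $g\ge2$, Theorem~A identifies two families of groups without evaluating them, as does the classical theorem on ribbon graphs. We do not determine the cohomology of the whole complex $\fG$.

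Let us place Theorem~B among earlier results. The components of the strata were found in \cite{KZ}, and a recursion for their Euler characteristics in \cite{CMZ}. Stable cohomology in the presence of many simple zeros is studied in \cite{CL,To}, and non-tautological classes are constructed in \cite{CDGM}. The closest result is due to Zykoski \cite{Zy}, who built a finite simplicial model of each stratum from the nerve of a cover by $L^\infty$-Delaunay regions. Its simplices are found by linear programming, whereas the cells of $\cA_\one$ are given by conditions on a graph.

Several classical ideas enter our proofs. Cutting a flat surface into rectangles along transversals goes back to Veech \cite{Ve}. A directed ribbon graph is an oriented train track, the two terms on the right of \eqref{ib} are the two splittings of a large branch, and the folding used in \S4 is standard in that theory \cite{PH}. Condition (iii) is a form of Calabi's condition \cite{Ca}; see also \cite{MW}. The complex $\cA_\one$ resembles the complex of cycles of \cite{BBM}. Modular forms appear in a different graph complex in \cite{CKV}.

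\smallskip
The paper is organized as follows.

In \S2 we translate directed ribbon graphs into arc systems.

In \S3 we slit translation surfaces at their zeros and prove Theorem~B.

In \S4 we localize the graph complex by folding and prove Theorem~A.

In \S5 we prove Theorem~C.

Finally, in \S6 we treat genus one and prove Corollary~D.

\section{Directed ribbon graphs and arc systems}

From now on we often omit $\kappa$ from the notation. Cohomology has integer coefficients unless stated otherwise.

\subsection{The graph complexes}
Suppose $G$ has $m$ vertices and $m+d$ edges. A vertex of valence $v$ has $v-2$ cusps, so $G$ has $2d$ cusps. They are the places where the direction of the edges reverses along a boundary cycle. Splitting a vertex cannot lower the number of reversals on any cycle, and it does not change $d$. So the differential preserves the type.

A boundary cycle without cusps is a source or a sink of $G^*$. Hence all $k_i$ are positive for a taut graph, and Euler's formula gives $d=2g-2+n$.

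Contracting an edge of a recurrent graph gives a recurrent graph, so the non-recurrent graphs span a subcomplex. The quotient is $\fR$. Splitting a vertex of $G$ adds an edge to $G^*$, so $\fT\subset\fR$ is a subcomplex. The dictionary with $\IB_\infty$, whose generators are the planar corollas, is that of \cite[\S7]{MV} and \cite[\S6.2]{MMS}.

A \emph{framing} of $G$ is a numbering of the boundary cycles, the $i$th having $2k_i$ cusps, together with a choice on each cycle of one cusp between inputs. Framed graphs have no automorphisms. The group
\[
F=\textstyle\big(\prod_i\Z/k_i\big)\rtimes\mathrm{Aut}(\kappa)
\]
acts simply transitively on framings. Let $\wh\fG$, $\wh\fR$, $\wh\fT$ be the complexes over $\Z$ spanned by framed graphs, graded by the number of vertices but oriented by an ordering of the \emph{edges}.

For a connected directed graph, the determinant of the set of vertices is canonically the determinant of the set of edges tensored with $\det H_1(G;\R)$; see \cite{CV}. The first homology of a closed oriented surface is oriented, so $\det H_1(G;\R)$ is the determinant of the set of boundary cycles. Therefore
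\begin{equation}\label{sign}
\fG\cong(\wh\fG\otimes\Q\otimes\sgn)_F,
\end{equation}
and likewise for $\fR$ and $\fT$.

\subsection{Admissible arc systems}
Let $I$ be the set of sides of $\Sigma$, and $J$ the set of points separating them, which we also call cusps. Both have $2d$ elements. An \emph{arc} is an isotopy class of properly embedded arcs, with endpoints in the interiors of sides, which does not cut off a disc containing at most one cusp. An \emph{arc system} $\sigma$ is a set of distinct arcs with disjoint representatives. It cuts $\Sigma$ into \emph{regions}, and it \emph{fills} if all regions are discs.

\begin{definition}
An arc system $\sigma$ is \emph{admissible} if each arc runs from a black side to a white side, each side is met, and the convex cone
\[
C_\sigma=\{x\in H^1(\Sigma,\partial\Sigma;\R): x(a)>0\text{ for all }a\in\sigma\}
\]
is nonempty.
\end{definition}

We draw arcs horizontally, with the black end on the left. An occurrence of an arc in the boundary of a region is \emph{lower} if the region lies above it, and \emph{upper} otherwise. Let $G_\sigma$ be the graph with a vertex for each region and an edge crossing each arc upwards.

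For any $x$, the numbers $x(a)$ form a circulation on $G_\sigma$. Every circulation arises in this way, by intersection with a $1$-cycle in $\Sigma$. A connected directed graph has a positive circulation if and only if it is strongly connected. So $C_\sigma\ne\emptyset$ if and only if $G_\sigma$ is strongly connected.

\begin{lemma}\label{regions}
Every region of an admissible system is one of the following:
\begin{itemize}
\item[(i)] a disc bounded by at least three arcs, forming one nonempty row of lower arcs and one nonempty row of upper arcs;
\item[(ii)] an annulus with only lower arcs on one boundary circle and only upper arcs on the other.
\end{itemize}
Consecutive arcs are of the same kind exactly when a cusp lies between them.
\end{lemma}

\begin{proof}
The arcs cut $\partial\Sigma$ into $2|\sigma|$ intervals. Each contains at most one cusp, since every side is met. Along the oriented boundary of a region $R$, lower arcs are traversed from black to white and upper arcs from white to black. So the kind of arc changes exactly at the intervals without a cusp. Let $2q(R)$ be the number of such intervals in $\partial R$. Since $\chi(\Sigma)=-d$,
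\[
\sum_R q(R)=|\sigma|-d=\sum_R\chi(R).
\]
As $C_\sigma\neq\emptyset$, each region has arcs of both kinds. Thus $q(R)\ge1$ for a disc, and $q(R)\ge\chi(R)$ for every region. Equality must hold throughout, which gives the two cases. A disc with only two arcs would make them isotopic.
\end{proof}

It follows that $\sigma\mapsto G_\sigma$ is a bijection from $\Gamma$-orbits of filling admissible systems to framed recurrent graphs of type $\kappa$. Here we fix once and for all, on each circle of $\partial\Sigma$, a cusp at the upper end of its two sides. The inverse map thickens the graph and takes the arcs dual to its edges.

Let $r(\sigma)$ be the number of annular regions. For such a region $A$, let $z_A$ be its core curve, directed to the right. Choose a path $c_A$ across $A$ from a cusp on its lower circle to a cusp on its upper circle. The curve $z_A$ is homologous relative to $\partial\Sigma$ to the sum of the lower arcs, so $x(z_A)>0$ for $x\in C_\sigma$.

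An element of the stabilizer $\Gamma_\sigma$ fixes each arc, because the arcs on a side are linearly ordered. It is therefore a product of Dehn twists about the curves $z_A$. The twist about $z_A$ changes $x(c_A)$ by $\pm x(z_A)$ and leaves the other numbers $x(c_{A'})$ unchanged. Hence $\Gamma_\sigma\cong\Z^{r(\sigma)}$.

\subsection{Weights}\label{weights}
Let $\cA$ be the set of nonnegative functions $\ell=(\ell_a)$ on arcs whose support is an admissible system, with the metric $\sum_a|\ell_a-\ell'_a|$. Let $s(\ell)\in\R_{>0}^I$ record the total weight on each side. We will use the following criterion three times.

\begin{lemma}\label{lsc}
A map to $\cA$ is continuous if every coordinate $\ell_a$ is lower semicontinuous and the total weight is continuous.
\end{lemma}

\begin{proof}
We have $\sum|\ell_a-\ell'_a|=\sum\ell'_a-\sum\ell_a+2\sum_{a\in\supp\ell}\max(\ell_a-\ell_a',0)$, and the last sum is finite.
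\end{proof}

For $Q\subset\R^I$ put $\cA_Q=s^{-1}(Q)$. Let $\cA_Q^\infty$ be the subset where the support does not fill, and put
\[
X_Q=(\cA_Q\setminus\cA^\infty_Q)/\Gamma .
\]
We write $X$ when $Q=\R^I$. This is the space of framed recurrent graphs with positive edge lengths. It has one open cell for each graph, and its compactly supported cellular cochain complex is $\wh\fR$ graded by edges:
\begin{equation}\label{cells}
H^m(\wh\fR)=H_c^{m+d}(X).
\end{equation}

Now let $Q\subset\R^I_{>0}$ be a compact convex polytope, for example the point $\one=(1,\dots,1)$. A subset of an admissible system which meets every side is admissible. So $\cA_Q$ is a complex of compact polytopes
\[
P_\sigma=\{\ell\ge0:\supp\ell\subset\sigma,\ s(\ell)\in Q\},
\]
with finitely many $\Gamma$-orbits, and $\cA_Q^\infty$ is a subcomplex. Let $P^\circ_\sigma$ be the convex subset where $\supp\ell=\sigma$. We say that $\sigma$ \emph{occurs} if $P_\sigma^\circ\ne\emptyset$.

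If $\sigma$ occurs, the star $\mathrm{St}_\sigma=\{\ell\in\cA_Q:\supp\ell\supset\sigma\}$ is open and contracts linearly to any point of $P^\circ_\sigma$. The same holds for $\mathrm{St}_\sigma\cap\cA_Q^\infty$ if $\sigma$ does not fill; otherwise this set is empty. The intersection of two stars is empty or a star.

\begin{fact}[{\cite[Theorem 6]{Mc}}]\label{mccord}
Let $Y$ have an open cover which is closed under nonempty pairwise intersections. If $f:Y'\to Y$ restricts to a weak equivalence $f^{-1}(U)\to U$ for every member $U$, then $f$ is a weak equivalence.
\end{fact}

Applied to the stars, this shows that the metric and the cellular topologies give the same weak homotopy type of the pair $(\cA_Q,\cA_Q^\infty)$. They also give the same compact quotient by $\Gamma$. As $\Gamma$ acts freely on the filling cells, we get
\begin{equation}\label{borel}
H^\bullet_\Gamma(\cA_Q,\cA_Q^\infty)\cong H_c^\bullet(X_Q).
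\end{equation}
This isomorphism is induced by the map from $\cA_Q$ to the one-point compactification $X_Q^+$ which sends $\cA_Q^\infty$ to $\infty$.

\section{The arc complex of a stratum}

\subsection{Marked translation surfaces}
Write $\omega=dx+i\,dy$. At $p_i$ the flat metric has cone angle $2\pi k_i$. There are $2k_i$ vertical directions at $p_i$, called \emph{prongs}, pointing alternately up and down. Saddle connections are geodesic segments joining the points $p_i$ and containing none of them in the interior. A surface has no automorphism fixing a prong, so $\wh\cH$ is a manifold; compare \cite{Bo}.

A \emph{marking} is an isotopy class of orientation preserving homeomorphisms from $\Sigma$ to the real oriented blow-up of $C$ at the $p_i$. It must send the $i$th circle to the circle over $p_i$, cusps to prongs, and black sides to the directions pointing to the right. Marked surfaces form a manifold $\cT$ with $\cT/\Gamma=\wh\cH$. Put $\varepsilon_j=1$ if the cusp $j$ is an upward prong, and $\varepsilon_j=-1$ otherwise.

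\begin{fact}[\cite{KMS,MT}]\label{flat}
\
\begin{itemize}
\item[(i)] The period map $\omega\mapsto(x,y)=([dx],[dy])$ is a local homeomorphism $\cT\to H^1(\Sigma,\partial\Sigma;\R)^2$.
\item[(ii)] A subset of $\wh\cH$ is relatively compact if on it the area is bounded above and the lengths of saddle connections are bounded away from zero.
\item[(iii)] The horizontal saddle connections cut a surface into cylinders and minimal components. In a minimal component every infinite horizontal ray is dense.
\end{itemize}
\end{fact}

\emph{Stretching} means replacing $dy$ by $\lambda\,dy$ with $\lambda\ge1$. Suppose that spaces $Y\subset Y'$ of surfaces are preserved by stretching, and that every compact subset of $Y'$ can be stretched into $Y$. Then any map of a pair $(D^k,\partial D^k)$ to $(Y',Y)$ can be deformed into $Y$. So the inclusion is a weak equivalence. We call this the \emph{stretching argument}.

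Let $\widetilde B_\epsilon\subset\cT$ consist of the surfaces with a horizontal cylinder of height at least $\epsilon>0$. By the stretching argument, the inclusions between these sets are weak equivalences. Put $\wh B=\widetilde B_1/\Gamma$.

\subsection{Slits and rectangles}
For $t\in\R_{>0}^J$ define $s(t)\in\R^I_{>0}$ by $s(t)_v=t_j+t_{j'}$, where $j,j'$ are the ends of the side $v$. Fix a compact convex polytope $T\subset\R^J_{>0}$ on which this map is injective, and put $Q=s(T)$. The main case is $T=\{\frac12\one\}$, $Q=\{\one\}$. Let $t_{\min}$ be the smallest coordinate of a point of $T$.

Let $\cW\subset\cT\times T$ consist of the pairs $(\omega,t)$ such that every vertical saddle connection joining prongs $j$ and $j'$ has length at least $t_j+t_{j'}$. For such a pair, the $j$th \emph{slit} is the half-open vertical segment of length $t_j$ along the prong $j$. It contains its initial point $p_i$, but not its other end, the \emph{tip}. Slits meet only at the $p_i$. Tips are regular points, and two tips may coincide.

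Cut $C$ open along the slits, shortening them slightly where tips coincide. The marking identifies the result with $\Sigma$ up to isotopy, and the tips become the cusps.

A \emph{leaf} is a leaf of the horizontal foliation on the complement of the slits. Every minimal component contains an initial piece of a prong. So, by Fact~\ref{flat}(iii), each leaf is closed or is a bounded segment. A \emph{chord} is a segment leaf containing no tip. It runs from a black side to a white side. Let $\ell_a(\omega,t)$ be the total height of the chords in the isotopy class $a$.

\begin{proposition}\label{rect}
The assignment $\pi(\omega,t)=\ell(\omega,t)$ is a continuous $\Gamma$-equivariant map $\cW\to\cA_Q$, and $s(\ell)=s(t)$. The annular regions $A$ of $\supp\ell$ correspond to the annuli formed by closed leaves. Let $h_A\ge0$ be their heights. Then $(\ell,h,x)$ is a homeomorphism
\[
\cW_\sigma:=\pi^{-1}(P^\circ_\sigma)\longrightarrow P_\sigma^\circ\times\R_{\ge0}^{r(\sigma)}\times C_\sigma .
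\]
For a path $c$ in $\Sigma$ from a cusp $j$ to a cusp $j'$,
\begin{equation}\label{y}
y(c)=\varepsilon_jt_j-\varepsilon_{j'}t_{j'}+\sum_a\ell_a\,(a\cdot c)+\sum_Ah_A\,(z_A\cdot c),
\end{equation}
where upward crossings count positively.
\end{proposition}

\begin{proof}
Only finitely many leaves contain tips. Hence the chords form finitely many open rectangles, whose horizontal edges lie on leaves with tips.

Slits enter every maximal horizontal cylinder from below and from above. So the closed leaves in it, if there are any, form a closed annulus, possibly of height zero. Its lower circle contains an upward tip and its upper circle contains a downward tip.

Choose one chord in each rectangle. A region cut out by these chords consists of a segment leaf with tips, or of an annulus of closed leaves, together with the adjacent parts of rectangles. Every region thus contains a cusp, so no two of the chosen chords are isotopic. The class $x$ is positive on each chord, so the chords are arcs and form an admissible system. The vertical edges of the rectangles cover the sides, which gives $s(\ell)=s(t)$. Formula \eqref{y} follows by integrating $dy$ along the slit $j$, then along $c$, and back along the slit $j'$.

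A compact band of parallel chords stays away from the tips, so it survives a small change of $(\omega,t)$ with nearly the same height. Thus each $\ell_a$ is lower semicontinuous, and $\pi$ is continuous by Lemma~\ref{lsc}. Formula \eqref{y} for $c=c_A$ shows that $h$ is continuous on $\cW_\sigma$.

We construct the inverse map. Given $(\ell,h,x)$, let $t\in T$ be determined by $s(t)=s(\ell)$. For each $a\in\sigma$ take a rectangle of width $x(a)$ and height $\ell_a$. In each region the lower and the upper arcs have the same total width. Using Lemma~\ref{regions}, glue as follows.
\begin{itemize}
\item For a disc, glue the tops of the lower row of rectangles to the bottoms of the upper row.
\item For an annulus $A$, insert a cylinder of height $h_A$ between the two cyclic rows, twisted so that $c_A$ has horizontal displacement $x(c_A)$.
\item Along the side $v$ the vertical edges now form a segment of length $s(t)_v$. At each cusp $j$, glue the two adjacent end pieces of length $t_j$.
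\end{itemize}
All gluings are translations. The $i$th boundary circle closes up around a point of angle $2\pi k_i$, and all other points are regular. We obtain a marked surface in $\cW_\sigma$ which depends continuously on the data. Its real period class is $x$, because the arcs of $\sigma$ and the paths $c_A$ generate $H_1(\Sigma,\partial\Sigma)$. By the first part of the proof, the two constructions are mutually inverse.
\end{proof}

Put $\cW^\infty=\pi^{-1}(\cA_Q^\infty)$. This is the set of pairs which have a closed leaf.

\subsection{Preimages of stars}
The next proposition is the main geometric step. It says that rectangles can be flattened to height zero without leaving the stratum.

\begin{proposition}\label{stars}
If $\sigma$ occurs, then $U_\sigma=\pi^{-1}(\mathrm{St}_\sigma)$ is contractible. If moreover $\sigma$ does not fill, then $U_\sigma\cap\cW^\infty$ is contractible.
\end{proposition}

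\begin{proof}
Fix $\ell^0\in P^\circ_\sigma$, and let $t^0\in T$ correspond to it. Take a point $(\omega,t)\in U_\sigma$. It lies in $\cW_\tau$ for some $\tau\supset\sigma$ and has coordinates $(\ell,h,x)$ there. For $0\le u<1$ let $(\omega_u,t_u)\in\cW_\tau$ have coordinates
\[
\big((1-u)\ell+u\ell^0,\ (1-u)h,\ x\big).
\]
By \eqref{y}, its periods are
\begin{equation}\label{path}
\big(x,\ (1-u)y+uy^0\big),
\end{equation}
where $y^0$ is given by \eqref{y} for $(t^0,\ell^0)$ with $h=0$. Note that $y^0$ depends neither on $(\omega,t)$ nor on $\tau$. We show that the path converges to a point of $\cW_\sigma$ as $u\to1$.

\smallskip
{\bf Step 1.} \emph{The path is relatively compact modulo $\Gamma$.} Put $w=\min_{a\in\tau}x(a)>0$. Every segment leaf is at least as long as some rectangle is wide. Hence, for all $u<1$,
\begin{equation}\label{wide}
\text{a horizontal segment with both ends on slits has length at least }w.
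\end{equation}
Let $\gamma$ be a shortest saddle connection of $\omega_u$, and suppose that $|\gamma|<t_{\min}$. Then $\gamma$ is not vertical. If it is horizontal, then $|\gamma|\ge w$. Otherwise consider the right triangle with hypotenuse $\gamma$ and with a vertical leg issuing from the initial point of $\gamma$. By minimality of $\gamma$, no point $p_i$ obstructs its immersion in the surface. Its horizontal leg has both ends on slits, so again $|\gamma|\ge w$.

Thus all saddle connections have length at least $\min(w,t_{\min})$. The area is an affine function of $u$, hence bounded. By Fact~\ref{flat}(ii), there are $u_\nu\to1$ and $\phi_\nu\in\Gamma$ such that $\phi_\nu\omega_{u_\nu}$ converges to some $\omega'\in\cT$.

\smallskip
{\bf Step 2.} \emph{The pair $(\omega',t^0)$ lies in $\cW$.} Otherwise $\omega'$ has a vertical saddle connection from a prong $j$ to a prong $j'$ of length less than $t_j^0+t^0_{j'}$. Some interior point of it is at distance less than $t^0_j$ from the first end and less than $t^0_{j'}$ from the second. On the approximating surfaces, the slits $j$ and $j'$ both pass near this point and do not overlap. They are therefore joined by horizontal segments of positive length tending to zero. This contradicts \eqref{wide}.

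\smallskip
{\bf Step 3.} \emph{The markings stay bounded.} By continuity of $\pi$, the sequence $\phi_\nu\ell^0$ converges. The orbit $\Gamma\ell^0$ is uniformly discrete, since its coordinates take finitely many values. So the sequence is eventually constant, and after translating $\omega'$ we may assume that all $\phi_\nu$ lie in $\Gamma_\sigma$.

Write $\phi_\nu$ as a product of twists about the $z_A$, with exponents $e_{A,\nu}$. The real periods of $\phi_\nu\omega_{u_\nu}$ on the paths $c_A$ are $x(c_A)\pm e_{A,\nu}\,x(z_A)$. They converge, and $x(z_A)>0$. Hence the $\phi_\nu$ take finitely many values.

So $(\omega_u,t_u)$ itself has an accumulation point in $\cW$ as $u\to1$, and $\pi$ sends this point to $\ell^0$. The periods \eqref{path} converge and the period map is a local homeomorphism. By uniqueness of path lifting, the path converges to that point.

\smallskip
{\bf Step 4.} We have defined a map $U_\sigma\times[0,1]\to U_\sigma$. It is the identity for $u=0$, it is continuous in $u$, and its periods \eqref{path} are jointly continuous. It is therefore jointly continuous. Indeed, cover one path by finitely many period charts and lift the nearby paths through these charts. These lifts depend continuously on the initial point, and by uniqueness they are our paths.

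The homotopy ends in $\cW_\sigma$, which is contractible by Proposition~\ref{rect}. So $U_\sigma$ is contractible. Along each path the support is $\tau$ or $\sigma\subset\tau$, so the homotopy preserves $\cW^\infty$. This proves the second claim.
\end{proof}

\begin{theorem}\label{main}
For $0<\epsilon\le2t_{\min}$, the projection to $\cT$ and the map $\pi$ are $\Gamma$-equivariant weak equivalences of pairs
\[
(\cT,\widetilde B_\epsilon)\longleftarrow(\cW,\cW^\infty)\longrightarrow(\cA_Q,\cA_Q^\infty).
\]
In particular $H_c^\bullet(X_Q)\cong H^\bullet(\wh\cH,\wh B)$, and the restriction $H^\bullet_c(X_Q)\to H^\bullet_c(X_s)$ is an isomorphism for every $s\in Q$.
\end{theorem}

\begin{proof}
For $\pi$, combine Proposition~\ref{stars} with Fact~\ref{mccord}.

On a compact subset of $\cT$ the lengths of saddle connections are bounded below. So the stretching argument applies to $\cW\subset\cT\times T$. A closed leaf lies in a cylinder of height at least $2t_{\min}$, and it still avoids the slits after stretching. Conversely, the middle circle of a sufficiently high cylinder avoids the slits. So the argument also applies to $\cW^\infty\subset\widetilde B_\epsilon\times T$. This treats the left arrow, as $T$ is contractible.

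The last two statements follow from \eqref{borel}, since the maps are compatible with replacing $T$ by one of its points.
\end{proof}

\subsection{Proof of Theorem B (see \S1)}\label{proofB}
The first part is Theorem~\ref{main} for $T=\{\frac12\one\}$.

For $Q=\{\one\}$, regard $\sigma$ as a bipartite multigraph on the set of sides. By Birkhoff's theorem, $P_\sigma$ is the convex hull of its perfect matchings, and $\sigma$ occurs if and only if it is a union of perfect matchings. A vertex of $\cA_\one$ has $d$ arcs, so all its regions are annuli by the count in Lemma~\ref{regions}. The vertices are thus the marked cylinder diagrams of horizontally periodic surfaces, as used in \cite{KZ}.

To remove the stabilizers we use the classical theorem in the following form.

\begin{fact}[\cite{Ha,Pe,Co}]
Let $R$ be a compact connected oriented surface with nonempty boundary and at least one marked point on each boundary circle, at least three if $R$ is a disc. The filling systems $\tau$ of arcs between marked points index the cells $D_\tau$ of a contractible regular CW complex $\cD(R)$. The cell $D_\tau$ is the product of the associahedra of the complementary polygons. Its faces are the $D_{\tau'}$ with $\tau'\supset\tau$.
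\end{fact}

Apply this to $\Sigma$, with each side shrunk to a marked point and the colors ignored. For admissible $\sigma$, the cells $D_\tau$ with $\tau\supset\sigma$ form a subcomplex $\cD_\sigma$. It is the product of the complexes $\cD(R)$ of the regions of $\sigma$, hence contractible. Put
\[
\widetilde Z=\bigcup_{\sigma\subset\tau}P_\sigma\times D_\tau\ \subset\ \cA_\one\times\cD(\Sigma),
\]
where $\sigma$ occurs and $\tau$ fills. This is a subcomplex, and over the open cell $P^\circ_\sigma$ it equals $P_\sigma^\circ\times\cD_\sigma$. By induction over the skeleta of $\cA_\one$, the projection $\widetilde Z\to\cA_\one$ is a homotopy equivalence. The group $\Gamma$ acts freely on the cells of $\widetilde Z$, with finitely many orbits. Hence $Z=\widetilde Z/\Gamma$ is a finite CW complex homotopy equivalent to $\cT/\Gamma=\wh\cH$.

A cell of $Z$ is described by the ribbon graph dual to $\tau$, with one leg for each cusp. Its edges are \emph{solid} if they belong to $\sigma$ and \emph{dotted} otherwise. The cellular differential is
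\[
\partial(P_\sigma\times D_\tau)=\partial P_\sigma\times D_\tau+(-1)^{\dim P_\sigma}P_\sigma\times\partial D_\tau .
\]
The first term turns solid edges into dotted ones, according to the facets of $P_\sigma$. The second splits a vertex by a dotted edge. This finite graph complex computes $H_\bullet(\wh\cH;\Z)$. \qed

\section{Cohomology of the directed ribbon graph complex}

By Theorem~\ref{main}, the stratum is described by graphs with prescribed side lengths. In the graph complex the side lengths are arbitrary. We compare the two by folding.

\subsection{Folding}
Let $\Pi\subset\R^I_{>0}$ be the set where the black coordinates sum to $d$ and so do the white ones. It is an open polytope of dimension $2d-2$ containing $\one$. Rescaling gives $X\cong X_\Pi\times\R_{>0}$.

\begin{proposition}\label{fold}
Let $L\subset\R^I$ be a linear subspace containing $\one$. Let $N\ni\one$ be the interior of a convex polytope of full dimension in $\Pi\cap L$. Then extension by zero
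\[
H_c^\bullet(X_N)\longrightarrow H_c^\bullet(X_{\Pi\cap L})
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Let $\ell\in\cA$ have support $\sigma$, and let $0\le 2c<\min_v s(\ell)_v$. Replace each arc $a$ by a band of parallel arcs of transverse measure $\ell_a$. The ends of the bands parametrize the side $v$ by an interval of length $s(\ell)_v$. At every cusp glue the two adjacent end pieces of length $c$. The new surface is again identified with $\Sigma$ up to isotopy, and its sides have lengths $s(\ell)_v-2c$.

The arcs of the bands now concatenate. Passing from one to the next is an injective, measure preserving, partially defined map of a space of finite measure. The arcs which start on a new black side are not in its image. Their successive images are therefore disjoint, so almost every such arc ends on a new white side after finitely many steps.

Each concatenation is homologous relative to the boundary to a nonempty sum of arcs of $\sigma$. So any $x\in C_\sigma$ is positive on it. Recording the measure of each isotopy class, we obtain
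\[
f_c(\ell)\in\cA,\qquad s(f_c(\ell))=s(\ell)-2c\,\one .
\]
This construction is $\Gamma$-equivariant. If $\sigma$ does not fill, a core curve $z_A$ is disjoint from all the new arcs, so $f_c(\ell)$ does not fill either.

Now let $\ell$ vary with support inside a fixed admissible system. The starting points which follow a given finite sequence of arcs and cusps form an interval. Its length is a continuous function of $(\ell,c)$, and each coordinate of $f_c(\ell)$ is a sum of such lengths. By Lemma~\ref{lsc}, $f_c(\ell)$ is continuous in $(\ell,c)$.

Let $Y=X_{(\Pi\cap L)\setminus N}$. For $\lambda\ge1$ put
\[
\psi_\lambda(\ell)=\lambda\, f_{(1-1/\lambda)/2}(\ell),\qquad\text{so that}\qquad s(\psi_\lambda(\ell))=\one+\lambda\,(s(\ell)-\one).
\]
We set $\psi_\lambda(\ell)=\infty\in Y^+$ if the last vector is not in $\Pi$, or if the folded system does not fill. Since $N$ is convex, this vector is never in $N$.

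The space $Y^+$ is a quotient of finitely many compact sets
\[
\{\ell\ge0:\supp\ell\subset\sigma,\ s(\ell)\in(\overline\Pi\cap L)\setminus N\},
\]
in which the points with $s(\ell)\notin\Pi$ or with non-filling support go to $\infty$. The map $\psi_\lambda$ sends these points to $\infty$. It is continuous in $(\ell,\lambda)$ on the open set where $\one+\lambda(s(\ell)-\one)\in\Pi$, and it tends to $\infty$ at the frontier of that set. So $\psi_\lambda$ is a homotopy of self-maps of $Y^+$.

It is the identity for $\lambda=1$. It is constant for large $\lambda$, because $s(\ell)-\one$ is bounded away from zero. Hence $Y^+$ is contractible and $H^\bullet_c(Y)=0$. The exact sequence of the open subset $X_N\subset X_{\Pi\cap L}$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem A (see \S1)}

\begin{theorem}\label{integral}
There is an $F$-equivariant isomorphism
\[
H^m(\wh\fT)\cong H^{m-d+1}(\wh\cH,\wh B;\Z).
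\]
\end{theorem}

\begin{proof}
Let $\rho:\R^I\to\R^n$ assign to each boundary circle its total black length minus its total white length. Put $L=\ker\rho$. It has dimension $2d-n$ and is the image of the linear map $t\mapsto s(t)$.

On the cell of a graph $G$, the map $\rho\circ s$ is, up to sign, the boundary map of the connected graph $G^*$. It is therefore a submersion to the hyperplane $\R^n_0$ of vectors with sum zero. Its zero set consists of the positive circulations on $G^*$. This set is nonempty exactly when $G$ is taut, and it is then an open convex cone of codimension $n-1$. After orienting $\R^n_0$, these cones have the same incidence numbers as the cells of $X$ containing them. Thus
\[
H^m(\wh\fT)=H_c^{m+d-n+1}(X_L)=H_c^{m+d-n}(X_{\Pi\cap L}).
\]

Choose a small $F$-invariant convex polytope $Q\subset\Pi\cap L$ whose interior $N$ is a neighborhood of $\one$. Then $\dim N=2d-n-1$. An affine section of $t\mapsto s(t)$ through $\frac12\one$ lifts $Q$ to a polytope $T\subset\R^J_{>0}$.

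By Theorem~\ref{main}, $H_c^\bullet(X_Q)$ restricts isomorphically to each stalk of $R^\bullet s_!\Z$ on $Q$. So these sheaves are constant. Proposition~\ref{fold} and the Leray spectral sequence with compact supports give
\[
H_c^{m+d-n}(X_{\Pi\cap L})\cong H_c^{m+d-n}(X_N)\cong H_c^{m-d+1}(X_\one)\cong H^{m-d+1}(\wh\cH,\wh B).
\]

The isomorphism depends only on the orientations of $\R^n_0$ and of $N$. The group $F$ permutes the black sides and the white sides in the same way, so it preserves the orientation of $\R^I$. By the exact sequence $0\to L\to\R^I\to\R^n\to0$, it acts on both orientations by $\sgn$. The two signs cancel.
\end{proof}

The isomorphism of Theorem~A follows from \eqref{sign}. A graph has at most $2d$ vertices. Also $H^0(\wh\cH,\wh B)=0$, since all vertices of $\cA_\one$ lie in $\cA^\infty_\one$. This gives the range $d\le m\le 2d$. \qed

\begin{example}
For $\kappa=(1)$ there are two graphs, one with a single four-valent vertex and one trivalent graph $\Theta$. All three splittings of the first are isomorphic to $\Theta$, and \eqref{ib} reads $\Theta=\Theta+\Theta$. So the complex is acyclic over $\Z$.

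On the other side, $\cH_{(1)}$ is the space of lattices in $\mathbb C$, which is homotopy equivalent to the complement of the trefoil knot. The subspace $B_{(1)}$ is homotopy equivalent to a meridian, and the relative cohomology vanishes as it should.
\end{example}

\section{From the wheeled PROP to the cohomology of strata}

\subsection{A factorization}
Non-taut graphs do not come from translation surfaces. We reach them by perturbing the form $dy$ on the slit surface.

\begin{proposition}\label{factor}
There are maps
\[
H^j(\wh\cH,\wh B)\xrightarrow{\ \Psi\ }H^{j+d-1}(\wh\fR)\xrightarrow{\ \Phi\ }H^j(\wh\cH)
\]
whose composite is the natural map. Over $\Q$ they can be chosen $F$-equivariant.
\end{proposition}

\begin{proof}
By \eqref{cells}, the middle group is $H_c^{j+2d-2}(X_\Pi)$. Let $Q$ run over small convex polytopes which are neighborhoods of $\one$ in $\Pi$. Let $N$ be the interior of $Q$, and $\theta\in H^{2d-2}(Q,\partial Q)$ the generator given by a fixed orientation of $\Pi$.

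We have $H^j(\wh\cH,\wh B)=H_c^j(X_\one)=\varinjlim_Q H_c^j(X_Q)$. Represent a class by $\alpha\in H^j_c(X_Q)$, and let $\Psi$ send it to the extension by zero of
\[
\alpha\cup s^*\theta\in H_c^{j+2d-2}(X_N).
\]
This is independent of $Q$. It is equivariant, because $F$ preserves the orientation of $\Pi$.

To define $\Phi$, choose a homotopy equivalence $Z\to\wh\cH$ from the finite complex of \S\ref{proofB}. After stretching, no surface in its image has a vertical saddle connection of length at most $1$. For $z\in Z$ let $\Sigma_z$ be the corresponding surface cut along the slits of length $\frac12$.

For $s\in\Pi$ choose a smooth closed $1$-form $\eta_{z,s}$ on $\Sigma_z$ which vanishes near the cusps and has integral $s_v-1$ over each side $v$, directed upwards. Such forms exist, since the prescribed integral over the oriented boundary is zero. We can take them linear in $s-\one$. The surfaces $\Sigma_z$ form a locally trivial family and the conditions are affine, so a partition of unity makes the forms continuous in $z$.

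If $Q$ is small, then $dy+\eta_{z,s}$ is positive on upward vertical vectors for all $(z,s)\in Z\times Q$. It defines a measured foliation whose leaves move to the right, enter through black sides and leave through white sides. The flow along the leaves with $dx=1$ preserves the finite area form $dx\wedge(dy+\eta_{z,s})$. So almost every entering leaf leaves again.

These leaves form a weighted arc system with side lengths $s$. It is admissible, because $x$ is positive on it. Compact bands of leaves survive small perturbations, so by Lemma~\ref{lsc} we obtain a continuous map
\[
E:Z\times Q\longrightarrow X_Q^+ .
\]
Away from $E^{-1}(\infty)$, the composite $s\circ E$ is the projection to $Q$. Using Proposition~\ref{fold} with $L=\R^I$, define $\Phi$ as
\[
H_c^{j+2d-2}(X_\Pi)\cong H_c^{j+2d-2}(X_N)\xrightarrow{E^*}H^{j+2d-2}(Z\times Q,Z\times\partial Q)\cong H^j(Z).
\]
This map does not change when $Q$ shrinks.

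We have $E^*(\alpha\cup s^*\theta)=E^*\alpha\cup\theta$. Hence $\Phi\Psi(\alpha)$ is the restriction of $E^*\alpha$ to $Z\times\{\one\}$. There $\eta=0$, so $E$ is induced by the map $\pi$ of Theorem~\ref{main}. Thus $\Phi\Psi$ is the natural map. Over $\Q$ we may average $\Phi$ over $F$ without changing $\Phi\Psi$.
\end{proof}

\subsection{Proof of Theorem C (see \S1)}
The factorization follows from Proposition~\ref{factor} and \eqref{sign}. For the top degree we count dimensions in $\cA_\one$.

Let $\sigma$ occur, and fix $x\in C_\sigma$. By Proposition~\ref{rect} and Fact~\ref{flat}(i), the affine map $(\ell,h)\mapsto y$ of \eqref{y} is locally injective, hence injective. Its target has dimension $d+1$. If $A$ is an annular region, the image lies in the hyperplane $y(z_A)=0$. Therefore
\[
\dim P_\sigma+r(\sigma)\le d+1,\quad\text{with strict inequality if $\sigma$ does not fill.}
\]
The equivariant cohomology of $\cA_\one$ has a spectral sequence with
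\[
E_1^{p,q}=\bigoplus H^q(\Z^{r(\sigma)}),
\]
the sum being over the orbits of $p$-cells $P_\sigma$. The same holds for $\cA_\one^\infty$. It follows that $H^j(\wh\cH)=0$ for $j>d+1$ and $H^{d+1}(\wh B)=0$.

So $H^{d+1}(\wh\cH,\wh B)\to H^{d+1}(\wh\cH)$ is onto, and hence so is $\Phi$ in this degree. The map $H^{2d}(\wh\fG)\to H^{2d}(\wh\fR)$ is onto because $2d$ is the top degree. We obtain an equivariant surjection
\[
H^{2d}(\wh\fG)\otimes\Q\twoheadrightarrow H^{d+1}(\wh\cH;\Q).
\]

Finally, consider the rational Gysin sequence of the $\mathbb C^*$-bundle $\cH\to\mathbb P\cH$. If $j$ is the top degree of $H^\bullet(\mathbb P\cH;\Q)$, then $H^{j+1}(\cH;\Q)\ne0$, so $j\le d$. The sequence then gives $H^{d+1}(\cH;\Q)\cong H^d(\mathbb P\cH;\Q)$. Taking coinvariants under $\prod\Z/k_i$ gives the statement with labeled boundaries, and \eqref{sign} gives the unlabeled one. \qed

\begin{remark}
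The map $\Phi$ is informative in other degrees too. Stretching moves any cycle in $B$ out of every compact subset of $\cH/\R_{>0}$, because the moduli of its cylinders tend to infinity. So a rational class coming from $H_c^j(\cH/\R_{>0};\Q)$ vanishes on $B$, and therefore lies in the image of $\Phi$.
\end{remark}

\section{Genus one}

Let $\kappa=(1,\dots,1)$ have $n\ge2$ entries, so that $d=n$. Coefficients in this section are rational.

\subsection{Reduction to the space of lattices}
Let $Y=GL_2^+(\R)/SL_2(\Z)$ be the space of lattices $\Lambda\subset\mathbb C$. The stratum is a fiber bundle over $Y$. Its fiber is $\mathrm{Conf}_n(C)/C$, where $C=\mathbb C/\Lambda$ acts by translations.

Let $B_Y$ consist of the lattices with $\operatorname{Im}\Lambda=h\Z$ for some $h\ge1$. It is homotopy equivalent to a circle, whose monodromy is an elementary unipotent matrix. The preimage of $B_Y$ in $\cH$ contains $B$, and stretching by the factor $n$ moves it into $B$. So we may replace $B$ by this preimage.

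Let $V$ be the local system $H^1(C)$, and put $V_k=\mathrm{Sym}^kV$. The following fact is well known, see \cite{CF}; we recall its proof.

\begin{lemma}
The sign-isotypic part of $H^\bullet(\mathrm{Conf}_n(C)/C)$ is $V_{n-1}$, placed in degree $n-1$.
\end{lemma}

\begin{proof}
Every point of the diagonals in $C^n/C$ is fixed by a transposition, so their union has no sign-isotypic cohomology. By Poincar\'e duality we may replace the fiber by $C^n/C$. Its cohomology is $\bigwedge^\bullet(V\otimes U)$, where $U$ is the standard $(n-1)$-dimensional representation of the symmetric group.

A basis of $V$ splits this into the spaces $\bigwedge^aU\otimes\bigwedge^bU$. The $\bigwedge^aU$ are distinct irreducible representations, and $\bigwedge^aU\otimes\sgn\cong\bigwedge^{n-1-a}U$. So the sign occurs once if $a+b=n-1$, and does not occur otherwise. These are exactly the weights of $V_{n-1}$.
\end{proof}

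\subsection{Proof of Corollary D (see \S1)}
Put $k=n-1>0$. By Theorem~A, the lemma and the Leray spectral sequence,
\[
H^m(\fT_\kappa)\cong H^{m-2n+2}(Y,B_Y;V_k).
\]

The group $SL_2(\Z)$ is virtually free and has no invariants in $V_k$. So its only cohomology with these coefficients is $M=H^1(SL_2(\Z);V_k)$. Since $Y$ is a $\mathbb C^*$-bundle over the modular orbifold,
\[
H^1(Y;V_k)\cong H^2(Y;V_k)\cong M,
\]
and the other groups vanish. The groups $H^0(B_Y;V_k)$ and $H^1(B_Y;V_k)$ are one-dimensional. The sequence of the pair is therefore
\[
0\to\Q\to H^1(Y,B_Y;V_k)\to M\to\Q\to H^2(Y,B_Y;V_k)\to M\to0,
\]
where $M\to\Q$ is restriction to the unipotent subgroup.

If $k$ is odd, then $M=0$ and $S_{k+2}=0$, and both relative groups have dimension $1$.

If $k$ is even, we use the Eichler--Shimura theorem \cite[Chapter 8]{Sh}: the kernel of $M\to\Q$ has complexification $S_{k+2}\oplus\overline{S_{k+2}}$. The map $M\to\Q$ is onto, since its cokernel is dual to the invariants of $V_k$. Both relative groups then have dimension $1+2\dim S_{k+2}$.

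This proves the first claim. The second follows from Theorem~C, since
\[
H^n(\mathbb P\cH)^{\sgn}\cong H^{n+1}(\cH)^\sgn\cong H^2(Y;V_k)\cong M,
\]
and $M\otimes\mathbb C$ is the sum of $S_{k+2}\oplus\overline{S_{k+2}}$ and its Eisenstein part. \qed

\end{document}
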